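\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{itheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F_2}
\newcommand{\e}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\RM}{\mathsf{RM}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator*{\E}{\mathbb E}

\title{Making the short code's analysis shorter,\\ with an application to Reed--Muller testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{short code} of Barak, Gopalan, H{\aa}stad, Meka, Raghavendra and Steurer yields small set expanders with many eigenvalues close to $1$. The hard step in its analysis is the optimal Reed--Muller testing theorem of Bhattacharyya, Kopparty, Schoenebeck, Sudan and Zuckerman. We replace that step by one elementary lemma and an induction with no error term. This gives short, self-contained proofs of the following:
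\begin{enumerate}
\item For every $\e>0$ there are arbitrarily large graphs $G$ with $\exp(\log^{\delta}|G|)$ eigenvalues above $1-\e$, in which all sets of $o(|G|)$ vertices have expansion at least $1-\e$. The dependence of $\delta$ on $\e$ is that of Barak et al., with explicit constants.
\item The standard Reed--Muller tester rejects with probability at least $1/4$ whenever the distance from the code is at least a quarter of the minimum distance.
\end{enumerate}
\end{abstract}

\section{Introduction}

A graph is a \emph{small set expander} if a random step leaves every sufficiently small set of vertices with probability at least, say, $0.9$. Arora, Barak and Steurer~\cite{ABS} showed that such a graph $G$ has at most $|G|^{O(\e)}$ eigenvalues above $1-\e$, and this bound drives their subexponential algorithm for \textsc{Small-Set Expansion}. They asked whether the count can exceed the polylogarithmic one of the noisy hypercube. Barak et al.~\cite{BGHMRS} showed that it can, using a Cayley graph on low degree polynomials over $\F$.

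Their proof has two parts. The first is a short hypercontractivity argument, which shows that small sets have little weight on characters of low degree. The second shows that all other characters have small eigenvalues. Here they invoke the theorem of Bhattacharyya et al.~\cite{BKSSZ}, which contains most of the difficulty. In this paper we give a direct proof of the second part. We also include the first, so that the whole argument uses only linear algebra and H\"older's inequality.

\subsection{Our results}

\paragraph{Small set expanders.}
We prove the main theorem of \cite{BGHMRS} (their Theorem~1) in its full quantitative form (their Theorem~4.14). Below, $\mu(S)$ is the fraction of vertices that lie in $S$, and $\Phi(S)$ is the expansion of $S$. Logarithms are to base $2$.

\begin{itheorem}\label{thm:sse}
For all $0<\e<1$ and $0<\eta\le 1/2$ there is an integer
\[
d\le \log(1/\e)+\log\log(1/\eta)+3
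\]
and there are arbitrarily large graphs $G$ with the following properties. At least $2^{(\log|G|)^{1/d}}$ eigenvalues of $G$ exceed $1-\e$, and every nonempty vertex set $S$ satisfies
\[
\Phi(S)\ \ge\ 1-\eta-3^{(4/\e)\log(1/\eta)}\sqrt{\mu(S)}\,.
\]
\end{itheorem}

For $\eta=\min\{\e,0.1\}/2$, all sets whose measure is below a constant depending only on $\e$ have expansion at least $\max\{1-\e,0.9\}$. This is the qualitative statement.

\paragraph{Reed--Muller testing.}
The same induction recovers the testing theorem itself. Let $\RM(n,r)$ be the code of polynomials of degree at most $r$ on $\F^n$.

\begin{itheorem}\label{thm:test}
Let $1\le d<n$ and let $0\le k\le 2^{d-1}$ be an integer. Suppose that $\alpha\colon\F^n\to\F$ has Hamming distance at least $k$ from $\RM(n,n-d-1)$. Then the sum of $\alpha$ over a uniformly random affine subspace of codimension $d$ equals $1$ with probability at least $k/2^{d+1}$.
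\end{itheorem}

Theorem~\ref{thm:test} is not needed for Theorem~\ref{thm:sse}. It shows that the constant $\epsilon_1$ in \cite[Theorem~1]{BKSSZ} can be taken to be $1/4$, where the parameters suggested in that paper give $2^{-13}$. It is also the testing statement quoted in \cite[Theorem~4.11]{BGHMRS}, with $\eta_0=1/2$, and so it can be used in their applications to unique games. We do not reprove those applications.

\section{Our techniques}

The vertices of the graph are polynomials of degree at most $d$, and a step adds products of $d$ random linear forms. A character is described by a set $A$ of points, and many sets describe the same character. Its \emph{degree} is the size of the smallest one. Its eigenvalue is determined by the following test: $d$ times in a row, discard the points of $A$ at which a fresh random linear form vanishes, and reject if an odd number of points remain. We must show that characters of degree at least $2^{d-1}$ are rejected with constant probability.

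Each round halves the \emph{size} of a set on average. The trouble is that the \emph{degree} might drop much faster, since a large surviving set can be equivalent to a small one. Our main lemma says that this never happens, up to a cutoff, if we start from the right representative. A single set $B$ equivalent to $A$ works for all linear forms at once.

We can therefore treat the degree as if it were the size of a set that is being randomly halved. The quantity $k/2^d-k(k-1)/4^d$ keeps its expectation exactly when a $k$-point set is halved and $d$ is lowered by one. The cutoff in the lemma falls where this quadratic begins to decrease, so it costs nothing.

\paragraph{Relation to earlier work.}
Up to small changes the graph is that of \cite{BGHMRS}, and Sections~\ref{sec:hyper} and~\ref{sec:cayley} follow their argument. The use of hypercontractivity on small sets goes back to Kahn, Kalai and Linial~\cite{KKL}. Gopalan, Vadhan and Zhou~\cite{GVZ} develop the link between testers and Cayley graphs in general.

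The tester was analyzed by Alon et al.~\cite{AKKLR}, and the closest earlier work is its optimal analysis in \cite{BKSSZ}. From there we take the idea of gluing corrections that are defined on different hyperplanes. A quadratic bound like ours also appears there, for words near the code. Harsha and Srinivasan~\cite{HS} describe the test as repeated multiplication by random affine functions, and note that the theorem follows by induction once the key lemma of \cite{BKSSZ} is available. Kaufman and Minzer~\cite{KM} give a different proof, based on expansion in the affine Grassmann graph. Kelman, Meir and Zheng~\cite{KMZ} extend the induction of \cite{BKSSZ} to other testers.

What is new here is Lemma~\ref{lem:lift}, which holds for every word and every hyperplane, and the exact induction that it allows. The proof in \cite{BKSSZ} treats near and far words separately. For far words it passes to an auxiliary test on larger subspaces, splits into cases by the number of exceptional hyperplanes, bounds the distance to the glued polynomial, and carries an error term through the induction. It then transfers the result back to the original test. None of these steps is needed below. We also do without the continuous time walk and the eigenvalue profile estimates of \cite{BGHMRS}.

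\section{Preliminaries}

Graphs are undirected and regular, and may have loops and multiple edges. We write $G$ also for the random walk matrix, and we use expectation norms. The expansion $\Phi(S)$ is the probability that one step from a uniform vertex of $S$ leaves $S$. If $f$ is the indicator of $S$, then $\Phi(S)=1-\E[f\cdot Gf]/\mu(S)$.

\paragraph{Sets and polynomials.}
Let $X=\F^n\setminus\{0\}$. We identify subsets of $X$ with functions $X\to\F$. Thus $A+B$ is the symmetric difference, and for a linear form $\ell$,
\[
A\ell=\{x\in A:\ell(x)=1\}.
\]
Linear forms are homogeneous, and a random one is uniform among all $2^n$, including zero.

Let $\cP_d$ be the space of polynomials over $\F$ of degree at most $d$ with zero constant term, viewed as functions on $X$. In any linear coordinate system, the multilinear monomials of degrees $1,\dots,d$ form a basis of $\cP_d$. In particular $\cP_0=\{0\}$. Put $\ip{A,p}=\sum_{x\in A}p(x)\in\F$. We write $A\equiv_d B$ if $\ip{A,p}=\ip{B,p}$ for all $p\in\cP_d$, and we define
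\[
\Delta_d(A)=\min\{|B|:B\equiv_d A\}.
\]
Since $\ip{A\ell,p}=\ip{A,\ell p}$, for $d\ge1$ we have
\begin{equation}\label{eq:mult}
A\equiv_d B\quad\Longrightarrow\quad A\equiv_{d-1}B\ \text{ and }\ A\ell\equiv_{d-1}B\ell .
\end{equation}
The next fact is the classical distance bound for punctured Reed--Muller codes.

\begin{fact}\label{fact:dist}
If $A$ is nonempty and $A\equiv_d\emptyset$, then $|A|\ge2^{d+1}-1$.
\end{fact}

\begin{proof}
We use induction on $d$; the case $d=0$ is trivial. If $d\ge1$, then $A$ is not a single point, so some linear form $\ell$ takes both values on $A$. The sets $A\ell$ and $A+A\ell$ are nonempty, and both are $\equiv_{d-1}\emptyset$ by \eqref{eq:mult}. So each has at least $2^d-1$ points. Moreover $|A\ell|$ is even because $\ip{A,\ell}=0$, and hence $|A\ell|\ge 2^d$.
\end{proof}

\paragraph{Characters.}
Every linear functional on $\cP_d$ extends to all functions on $X$, so every character of $\cP_d$ has the form $\chi_A(p)=(-1)^{\ip{A,p}}$. We have $\chi_A\chi_B=\chi_{A+B}$, and $\chi_A=\chi_B$ exactly when $A\equiv_d B$. The distinct characters form an orthonormal basis of the real functions on $\cP_d$.

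\paragraph{The tester.}
For $d\ge1$, the \emph{rejection probability} of $A$ is
\[
s_d(A)=\Pr\big[\ip{A,\ell_1\cdots\ell_d}=1\big],
\]
where $\ell_1,\dots,\ell_d$ are independent random linear forms. We always have $s_d(A)\le1/2$, because $\ip{A,\ell_1\cdots\ell_d}$ is linear in $\ell_1$.

\section{Small Set Expanders from Products of Linear Forms}

We first reduce Theorem~\ref{thm:sse} to a lower bound on $s_d$, and then prove that bound.

\subsection{Hypercontractivity}\label{sec:hyper}

\begin{lemma}\label{lem:hyper}
Let $d\ge1$ and $k=2^{d-1}-1$. Let $f\colon\cP_d\to\{0,1\}$ have mean $\mu$, and let $g$ be its orthogonal projection onto the span of the $\chi_A$ with $|A|\le k$. Then $\|g\|_2^2\le3^k\mu^{3/2}$.
\end{lemma}

\begin{proof}
We recall Bonami's inequality~\cite{Bon}: a real multilinear polynomial $h$ of degree at most $k$ in independent uniform signs satisfies $\E h^4\le9^k(\E h^2)^2$. The usual proof~\cite[Section~9.1]{OD} is by induction on the number of variables. Write $h=yu+v$, where $y$ is the last variable and $u$ has degree at most $k-1$. Put $a=\E u^2$ and $b=\E v^2$, so that $\E h^2=a+b$. By induction and Cauchy--Schwarz,
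\[
\E h^4=\E u^4+6\E u^2v^2+\E v^4\le9^{k-1}a^2+2\cdot9^k ab+9^kb^2\le9^k(a+b)^2 .
\]

Now write $g=\sum_{|A|\le k}c_A\chi_A$, and let $h=\sum_{|A|\le k}c_A\prod_{x\in A}y_x$ for uniform $y\in\{\pm1\}^X$. By Fact~\ref{fact:dist}, $\E\chi_A=0$ whenever $0<|A|\le4k=2^{d+1}-4$. Expanding the powers therefore shows that $g$ and $h$ have equal second moments and equal fourth moments. So $\|g\|_4\le3^{k/2}\|g\|_2$, and H\"older's inequality gives
\[
\|g\|_2^2=\E[fg]\le\mu^{3/4}\|g\|_4\le\mu^{3/4}\,3^{k/2}\|g\|_2 .\qedhere
\]
\end{proof}

\subsection{The Cayley graph}\label{sec:cayley}

Let $G_{n,d,t}$ be the graph with vertex set $\cP_d$ in which a random neighbor of $p$ is
\[
p+\sum_{i=1}^t\ell_{i,1}\ell_{i,2}\cdots\ell_{i,d}\,,
\]
with all the $\ell_{i,j}$ independent random linear forms. The $t$ summands are independent, so $\chi_A$ is an eigenfunction with eigenvalue
\begin{equation}\label{eq:eig}
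\lambda_A=\big(\E\chi_A(\ell_1\cdots\ell_d)\big)^t=(1-2s_d(A))^t\in[0,1].
\end{equation}
The spectrum is controlled by the following bound, which we prove in Section~\ref{sec:sound}.

\begin{theorem}\label{thm:sound}
For every $d\ge1$, every $A\subseteq X$ and every integer $0\le k\le\Delta_d(A)$,
\[
s_d(A)\ \ge\ q_d(k):=\frac{k}{2^d}-\frac{k(k-1)}{4^d}\,.
\]
In particular, if $\Delta_d(A)\ge2^{d-1}$, then $s_d(A)\ge q_d(2^{d-1})\ge1/4$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:sse}]
Let $t=\lceil\log(1/\eta)\rceil\le2\log(1/\eta)$, and let $d$ be the integer with
\[
t/\e<2^{d-1}\le2t/\e .
\]
Then $2\le d\le\log(1/\e)+\log\log(1/\eta)+3$. Take $G=G_{n,d,t}$ for any $n$. We have $\log|G|=\sum_{j=1}^d\binom nj$, which lies between $n$ and $n^d$.

The $2^n$ sets $A$ with $|A|\le1$ give distinct characters, because linear forms tell them apart. Each has $s_d(A)\le2^{-d}$, so by \eqref{eq:eig} its eigenvalue is at least $1-t2^{1-d}>1-\e$. This gives $2^n\ge2^{(\log|G|)^{1/d}}$ large eigenvalues.

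Let $f$ be the indicator of a set $S$ of measure $\mu>0$, and let $k$ and $g$ be as in Lemma~\ref{lem:hyper}. Every character $\chi_A$ that appears in $f-g$ has $\Delta_d(A)\ge2^{d-1}$. By Theorem~\ref{thm:sound} and \eqref{eq:eig}, its eigenvalue is at most $2^{-t}\le\eta$. Hence
\[
1-\Phi(S)=\frac{\E[f\cdot Gf]}{\mu}\le\frac{\|g\|_2^2+\eta\|f-g\|_2^2}{\mu}\le3^k\sqrt\mu+\eta .
\]
Finally, $k<2t/\e\le(4/\e)\log(1/\eta)$.
\end{proof}

\subsection{Soundness of the tester}\label{sec:sound}

We begin by choosing one representative that suits all hyperplanes.

\begin{lemma}\label{lem:lift}
Let $d\ge2$ and $A\subseteq X$. There is a set $B\equiv_d A$ such that for every linear form $\ell$,
\[
\Delta_{d-1}(A\ell)\ \ge\ \min\{|B\ell|,\,2^{d-2}\}.
\]
\end{lemma}

\begin{proof}
Call $\ell$ \emph{light} if $\Delta_{d-1}(A\ell)<2^{d-2}$. For each light $\ell$, fix a smallest set $B_\ell\equiv_{d-1}A\ell$. It suffices to find $B\equiv_d A$ with $B\ell=B_\ell$ for all light $\ell$.

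We first glue the sets $B_\ell$ together. If $\ell$ and $\ell'$ are light, then \eqref{eq:mult} and $\ell^2=\ell$ give
\[
B_\ell\,\ell'\equiv_{d-2}A\ell\ell'\equiv_{d-2}B_{\ell'}\,\ell
\qquad\text{and}\qquad
B_\ell\,\ell\equiv_{d-2}A\ell\equiv_{d-2}B_\ell .
\]
In each chain the two outer sets differ in at most $2(2^{d-2}-1)=2^{d-1}-2$ points, so they are equal by Fact~\ref{fact:dist}. Let $U$ be the union of all the $B_\ell$. Then for every light $\ell$,
\[
U\ell=\bigcup_{\ell'\text{ light}}B_{\ell'}\,\ell=\bigcup_{\ell'\text{ light}}B_\ell\,\ell'=B_\ell .
\]
So the remainder $C=A+U$ satisfies $C\ell\equiv_{d-1}\emptyset$ for every light $\ell$.

We now move the remainder to points that no light form sees. Choose coordinates in which $x_1,\dots,x_r$ are light and span all the light forms, and let $Z=\{x\in X:x_1=\dots=x_r=0\}$. A monomial in $\cP_d$ that contains some $x_i$ with $i\le r$ can be written as $x_ip$ with $p\in\cP_{d-1}$ (for the monomial $x_i$ itself, take $p=x_i$). It vanishes on $Z$, and $\ip{C,x_ip}=\ip{Cx_i,p}=0$. The other monomials involve only $x_{r+1},\dots,x_n$, so they are linearly independent as functions on $Z$. We can therefore choose $C'\subseteq Z$ that has the same inner product as $C$ with each of them, and then $C'\equiv_d C$.

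Put $B=U+C'$. Then $B\equiv_d U+C=A$. Every light $\ell$ vanishes on $Z$, so $B\ell=U\ell=B_\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sound}]
We use induction on $d$. Every linear functional on $\cP_1$ is evaluation at a vector of $\F^n$, so $\Delta_1(A)\le1$. If $\Delta_1(A)=1$, then $s_1(A)=1/2=q_1(1)$. Since $q_1(0)=0$, this settles $d=1$.

Let $d\ge2$ and take $B$ from Lemma~\ref{lem:lift}. As $|B|\ge\Delta_d(A)\ge k$, we can fix $D\subseteq B$ with $|D|=k$. For every $\ell$, the lemma and the induction hypothesis give
\[
s_{d-1}(A\ell)\ \ge\ q_{d-1}\big(\min\{|D\ell|,2^{d-2}\}\big)\ \ge\ q_{d-1}(|D\ell|).
\]
The second inequality holds because $q_{d-1}(j+1)-q_{d-1}(j)=2^{1-d}(1-j/2^{d-2})\le0$ for $j\ge2^{d-2}$.

The values of a random $\ell$ at two distinct points of $X$ are independent and uniform. Hence $\E|D\ell|=k/2$ and $\E\big[|D\ell|(|D\ell|-1)\big]=k(k-1)/4$, and so
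\[
s_d(A)=\E_\ell s_{d-1}(A\ell)\ \ge\ \E_\ell q_{d-1}(|D\ell|)=\frac{k/2}{2^{d-1}}-\frac{k(k-1)/4}{4^{d-1}}=q_d(k).\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm:sse}.

\section{The Standard Tester for Reed--Muller Codes}

To obtain Theorem~\ref{thm:test} we only have to pass from linear forms to affine subspaces. We use the standard duality $\RM(n,d)^\perp=\RM(n,n-d-1)$.

\begin{proof}[Proof of Theorem~\ref{thm:test}]
Identify $\F^n$ with the hyperplane $H=\{x_0=1\}$ of $\F^{n+1}$, and use the notation above in these $n+1$ variables. Let $A\subseteq H$ be the support of $\alpha$. The restriction of $\cP_d$ to $H$ is $\RM(n,d)$. So the distance assumption says that every $B\subseteq H$ with $B\equiv_d A$ has at least $k$ points.

We claim that $\Delta_d(A)\ge k$. Otherwise some $B\equiv_d A$ has $|B|\le k-1\le2^d-2$. By \eqref{eq:mult} we have $Bx_0\equiv_{d-1}Ax_0=A\equiv_{d-1}B$. Fact~\ref{fact:dist} then forces $B+Bx_0=\emptyset$, that is, $B\subseteq H$, which is a contradiction. Theorem~\ref{thm:sound} now gives $s_d(A)\ge q_d(k)\ge k/2^{d+1}$.

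For a subspace $W\subseteq\F^n$, let $N(W)$ be the number of its cosets on which $\alpha$ sums to $1$. On $H$, the forms $\ell_1,\dots,\ell_d$ are independent uniform affine functions. Condition on their linear parts, and let $W$ be the common kernel of these. The set $\{\ell_1=\dots=\ell_d=1\}$ equals each coset of $W$ with probability $2^{-d}$, and is otherwise empty. Thus $s_d(A)=2^{-d}\E N(W)$.

Choose $W'\subseteq W$ uniformly among the subspaces of codimension exactly $d$ in $\F^n$. Every coset of $W$ with sum $1$ contains a coset of $W'$ with sum $1$, so $N(W')\ge N(W)$. By symmetry, $W'$ is uniform among all subspaces of codimension $d$. The probability in the theorem is therefore $2^{-d}\E N(W')\ge s_d(A)\ge k/2^{d+1}$.
\end{proof}

\end{document}
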